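\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PPL}{PPL}
\newcommand{\fib}{\mathbf{f}}
\newcommand{\pd}{\mathbf{pd}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Palindromic length of characteristic Sturmian words\\ and of the period-doubling word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an exact recurrence for the palindromic length of every prefix of every characteristic Sturmian word. For the period-doubling word we determine this length up to an error of \(2\). None of these sequences is regular in the corresponding numeration system, which proves two conjectures of Frid, Laborde, and Peltom\"aki. For the Fibonacci word we prove a conjecture of Frid, show that the largest palindromic length of a prefix of length at most \(n\) is \(\frac13\log_\varphi n+O(1)\), and disprove a conjecture of Ambro\v{z}, Kadlec, Mas\'akov\'a, and Pelantov\'a on factors.
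\end{abstract}

\section{Introduction}

A finite word is a \emph{palindrome} if it coincides with its reversal. The \emph{palindromic length} \(\PL(w)\) is the least number of palindromes into which \(w\) can be cut; it is \(0\) for the empty word. For an infinite word \(\mathbf{x}\), we write \(\PPL_{\mathbf{x}}(n)\) for the palindromic length of its prefix of length \(n\), and \(\PL_{\mathbf{x}}(n)\) for the largest palindromic length of a factor of length \(n\).

Frid, Puzynina, and Zamboni \cite{FPZ} conjectured that these functions are unbounded for every aperiodic word. This was proved by Frid \cite{FridSt} for Sturmian words and by Rukavicka \cite{Ruk} in general. Much less is known about what the functions actually are. The function \(\PPL\) has been computed for the Thue--Morse word \cite{FridTM}, the ruler sequence \cite{Li}, and the Sierpinski word \cite{BFS}. It is \(k\)-regular for every \(k\)-automatic word with finitely many palindromes \cite{FLP}, and Frid \cite{FridTM} asked whether it is \(k\)-regular for all \(k\)-automatic words.

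Let \(\fib\) be the Fibonacci word, fixed by \(0\mapsto01\), \(1\mapsto0\). Let \(\pd\) be the period-doubling word, fixed by \(0\mapsto01\), \(1\mapsto00\). Let \(\varphi\) be the golden ratio. Computer experiments have led to the following conjectures.

\begin{conjecture}[Frid, Laborde, Peltom\"aki \cite{FLP}]\label{c:reg}
(a) \(\PPL_{\fib}\) is not Fibonacci-regular. (b) \(\PPL_{\pd}\) is not \(2\)-regular.
\end{conjecture}

\begin{conjecture}[Frid \cite{FridNum}; see also \cite{AKMP}]\label{c:frid}
If \(k\geq1\) and \(n\) has the Zeckendorf expansion \((100)^{2k-1}101\), then \(\PPL_{\fib}(n)=2k+1\).
\end{conjecture}

\begin{conjecture}[Ambro\v{z}, Kadlec, Mas\'akov\'a, Pelantov\'a \cite{AKMP}]\label{c:akmp}
\(\limsup_{n\to\infty}\PL_{\fib}(n)/\log_\varphi n=2/3\).
\end{conjecture}

We prove Conjectures \ref{c:reg} and \ref{c:frid} and disprove Conjecture \ref{c:akmp}. In particular, the answer to Frid's question is negative. The main result is a formula valid for all slopes, which we now describe.

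Fix an irrational \(\alpha\in(0,1)\). The \emph{characteristic Sturmian word} \(\cc=c_1c_2\cdots\) of slope \(\alpha\) has the letters \(c_n=\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor\); the slope \(\varphi^{-2}\) gives \(\fib\). Let \(\theta(t)\) be the fractional part of \(t\alpha\). For \(N\geq1\), let \(u=u(N)\) and \(v=v(N)\) be the integers in \([1,N]\) at which \(\theta\) is largest and smallest, respectively. For \(q\in\mathbb{Z}\) put \(F_q(1)=|q|\), and for \(N\geq2\) put
\begin{equation}\label{e:rec}
F_q(N)=1+\min\{F_q(u+v-N),\ F_{q+1}(N-u),\ F_{q-1}(N-v)\}.
\end{equation}
Here a term \(F_{q\pm1}(0)\) is to be read as \(\max\{|q|,|q\pm1|\}\). All arguments on the right lie in \([0,N)\), by Lemma \ref{l:pairs}.

\begin{theorem}\label{t:main}
For every irrational \(\alpha\in(0,1)\) and every \(n\geq0\) we have \(\PPL_{\cc}(n)=F_0(n+1)\).
\end{theorem}

Here is an outline of the argument. We regard a palindrome as a reflection that exchanges the two points at its ends. This point of view, together with its effect on digit expansions, goes back to Frid \cite{FridSt} for Sturmian words and to Li \cite{Li} for \(\pd\). The first term in (\ref{e:rec}) is one reflection. The other two terms are translations. A translation alone takes two reflections, but a translation by some \(u\) and a translation by some \(v\) can be performed together with only two. The parameter \(q\), which we call the \emph{charge}, records the balance between the two kinds.

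Section \ref{s:scales} describes the relevant reflections. In Section \ref{s:lower} we show that no palindrome, wherever it occurs, changes \(F_q\) by more than \(1\). This is the main step, and it gives the lower bound in Theorem \ref{t:main}. In Section \ref{s:upper} we obtain the upper bound by keeping the unmatched translations on a stack.

The charge is an unbounded counter, and in Section \ref{s:sparse} we deduce that \(\PPL_{\cc}\) is regular for no slope. Section \ref{s:fib} treats Conjectures \ref{c:frid} and \ref{c:akmp}. We obtain the exact growth constant \(1/3\) for prefixes of \(\fib\). For factors we show that the constant lies in \([1/3,1/2]\); its exact value remains open. In Section \ref{s:pd} we find a similar counter in \(\pd\). There we also show that the largest value of \(\PPL_{\pd}\) below \(2^j\) is \(j/2+O(1)\), where Li \cite{Li} had bounds of order \(j/3\) and \(j\).

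\section{Preliminaries}

We place the letters of a word between consecutive integer \emph{points}. Two points are \emph{adjacent} if the factor between them is a palindrome, possibly empty. Intervals of points consist of integers. Signs \(+,-\) are identified with \(1,-1\).

We use greedy expansions with weights \(1=Q_0<Q_1<\cdots\). The weights are either the powers of \(2\) or the denominators of the convergents of \(\alpha\). The latter system is the Ostrowski system of \(\alpha\); for \(\fib\) it is the Zeckendorf system. A sequence \(g\) is \emph{regular} if there are a row vector \(\lambda\), a column vector \(\gamma\), and square matrices \(\mu(b)\) such that \(g(n)=\lambda\mu(b_r)\cdots\mu(b_0)\gamma\) whenever \(b_r\cdots b_0\) is the expansion of \(n\). It is \emph{automatic} if a finite automaton computes \(g(n)\) from this expansion, most significant digit first.

Non-regularity will be proved with the following rank test.

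\begin{lemma}\label{l:rank}
Suppose that \(g\) is regular or that \(g(n+1)-g(n)\) is automatic. Consider positive integers \(a_i,b_j\) for which there is an \(h\) such that every \(b_j\) is less than \(Q_h\) and every \(a_i\) has only zeros in the places \(0,\dots,h\). Then the rank of the matrix \((g(a_i+b_j))_{i,j}\) is bounded by a constant depending only on \(g\).
\end{lemma}
\begin{proof}
For \(0\leq t<Q_h\), the expansion of \(a_i+t\) consists of the digits of \(a_i\) in the places \(\geq h\), followed by the expansion of \(t\) padded to length \(h\). In the first case the rank is therefore at most the size of the matrices \(\mu(b)\). In the second case \(g(a_i+b_j)-g(a_i)\) depends only on \(j\) and on the state reached after the upper digits of \(a_i\). So the rank exceeds the number of states by at most \(1\).
\end{proof}

\section{Known results}

\begin{lemma}[Saarela {\cite[Lemma 6]{Saarela}}]\label{l:saarela}
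For any words \(x,y\), each of the numbers \(\PL(x)\), \(\PL(y)\), \(\PL(xy)\) is at most the sum of the other two.
\end{lemma}

Thus replacing one end of a factor by an adjacent point changes its palindromic length by at most \(1\). Consequently, the palindromic length of a factor equals the distance between its ends in the graph of adjacent points.

Let \(f_0=1\), \(f_1=2\), and \(f_{j+2}=f_{j+1}+f_j\). A \emph{signed sum} is a sum of numbers of the form \(\pm f_j\).

\begin{theorem}[Alpert \cite{Alpert}]\label{t:alpert}
Every integer has a unique representation as a signed sum in which the indices of terms of equal sign differ by at least \(4\) and those of terms of opposite sign differ by at least \(3\). No signed sum with the same value has fewer terms.
\end{theorem}

\section{Scales and reflections}\label{s:scales}

The facts in this section are classical in substance (see \cite[Chapter 2]{Lothaire}). We prove them in the form needed later.

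Put \(\theta_\pm(z)=\theta(z)\) for \(z\neq0\), and \(\theta_+(0)=0\), \(\theta_-(0)=1\). The \emph{line} \(\sigma\in\{+,-\}\) is the two-sided word with the letter \(\alpha+\theta_\sigma(z)-\theta_\sigma(z+1)\) between the points \(z\) and \(z+1\). For \(z\geq1\) this letter is \(c_z\). Hence the prefix of \(\cc\) of length \(N-1\) lies between the points \(1\) and \(N\), and we put \(P(N)=\PPL_{\cc}(N-1)\).

We write \(x\sim_\sigma y\) for adjacency in the line \(\sigma\), and we omit \(\sigma\) if \(x,y\geq1\). Since \(\theta_\sigma(-z)=1-\theta_{-\sigma}(z)\), we have
\begin{equation}\label{e:mirror}
x\sim_\sigma y\iff -x\sim_{-\sigma}-y.
\end{equation}
The two letters next to the point \(0\) differ, so \(x\sim_\sigma-x\) only if \(x=0\). Replacing \(\alpha\) by \(1-\alpha\) exchanges the two letters and the two signs.

An integer \(k\geq1\) is a \emph{positive scale} if \(\theta(t)<\theta(k)\) for all \(1\leq t<k\), and a \emph{negative scale} if \(\theta(t)>\theta(k)\) for all such \(t\). The number \(1\) counts as two scales, one of each sign. There are infinitely many scales of each sign. For a scale \(k\), let \(k^*\) be the next scale of the same sign, and let \(d(k)=k^*-k\). The numbers \(u(N)\) and \(v(N)\) are the largest positive and negative scales not exceeding \(N\). We call \(\{u(N),v(N)\}\) the \emph{pair} of \(N\).

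\begin{lemma}\label{l:pairs}
If \(\{u,v\}\) is the pair of \(N\), then \(u+v\) is the least scale greater than \(N\).
\end{lemma}
\begin{proof}
Let \(u\) be the positive member. Suppose that \(N<t<u+v\) and \(\theta(t)>\theta(u)\). As \(1\leq t-u<v\), we get \(\theta(t)-\theta(u)=\theta(t-u)>\theta(v)\). Then \(\theta(t-v)=\theta(t)-\theta(v)>\theta(u)\), which is impossible since \(1\leq t-v<u\). By symmetry, \(\theta(v)\leq\theta(t)\leq\theta(u)\) for all \(1\leq t<u+v\). Finally, \(\theta(u+v)\) is either \(\theta(u)+\theta(v)>\theta(u)\) or \(\theta(u)+\theta(v)-1<\theta(v)\). So \(u+v\) is a scale, and it exceeds \(N\) by the maximality of \(u\) and \(v\).
\end{proof}

The list of pairs therefore starts with \(\{1,1\}\), and each new pair arises by replacing one member by the sum of both. This gives three properties.
\begin{enumerate}[label=S\arabic*:,ref=S\arabic*]
\item\label{S1} For every scale \(k\), both \(\{k,d(k)\}\) and \(\{k^*,d(k)\}\) are pairs.
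\item\label{S2} If \(\{k,l\}\) is a pair, then \(l\leq d(k)\) and \(l\equiv d(k)\pmod k\).
\item\label{S3} If \(\{k,l\}\) is a pair and \(k_0<k\) is a scale with the sign of \(k\), then \(k_0^*\leq k\) and \(d(k_0)\leq l\). In particular, \(d\) is nondecreasing on the scales of each sign.
\end{enumerate}

Next we list the palindromes that reach or cross the origin.

\begin{lemma}\label{l:central}
Let \(1\leq k\leq y\). Then \(k-y\sim_\sigma y\) if and only if \(k\) is a scale of sign \(\sigma\) and \(y<k^*\).
\end{lemma}
\begin{proof}
By symmetry let \(\sigma=+\). Comparing letters, we see that the factor is a palindrome exactly when \(\theta_+(t)+\theta_+(k-t)\) is constant on \([k-y,y]\). This sum is \(\theta(k)\) if \(\theta_+(t)\leq\theta(k)\), as happens for \(t=0\), and it is \(\theta(k)+1\) otherwise. It is also invariant under \(t\mapsto k-t\). So the condition is that \(\theta(t)\leq\theta(k)\) for all \(1\leq t\leq y\).
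\end{proof}

For a scale \(k\) of sign \(\sigma\), put \(r_k(z)=k-z\) and \(I_k=(-d(k),k^*)\). By Lemma \ref{l:central}, the reflection \(r_k\) is a symmetry of the line \(\sigma\) on \(I_k\). Hence \(z\sim_\sigma r_k(z)\) for all \(z\in I_k\), and \(r_k\) preserves \(\sim_\sigma\) on \(I_k\). Note that \([0,k]\subseteq I_k\).

\begin{lemma}
Let \(\{k,l\}\) be a pair.
\begin{enumerate}[label=T\arabic*:,ref=T\arabic*]
\item\label{T1} The translation by \(k\) maps the word on \((0,l)\) onto the word on \((k,k+l)\).
\item\label{T2} If \(x,y\in(0,k+l)\) and \(x+y\equiv l\pmod k\), then \(x\sim y\).
\end{enumerate}
\end{lemma}
\begin{proof}
The translation is \(r_{k+l}\circ r_l\), which gives \ref{T1}. The word on \((0,k+l)\) is thus a palindrome with period \(k\), which gives \ref{T2}.
\end{proof}

\section{The lower bound}\label{s:lower}

We extend \(F_q\) to both lines by
\[
F_q^\sigma(z)=\begin{cases}F_q(z)&\text{if }z>0,\\ \max\{|q|,|q+\sigma|\}&\text{if }z=0,\\ F_{q+\sigma}(-z)&\text{if }z<0.\end{cases}
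\]
The three terms in (\ref{e:rec}) are then \(F_q(r_{u+v}(N))\), \(F_q^+(r_u(N))\), and \(F_q^-(r_v(N))\). For all \(z\) we have
\begin{equation}\label{e:charge}
F_q^\sigma(-z)=F_{q+\sigma}^{-\sigma}(z)\qquad\text{and}\qquad|F_q^\sigma(z)-F_{q+1}^\sigma(z)|\leq1.
\end{equation}
The first relation follows from the definition, and the second by induction on \(|z|\).

\begin{proposition}\label{p:lip}
If \(x\sim_\sigma x'\), then \(|F_q^\sigma(x)-F_q^\sigma(x')|\leq1\) for all \(q\in\mathbb{Z}\).
\end{proposition}

The proof fills this section and goes by induction on \(M=\max\{|x|,|x'|\}\). By (\ref{e:mirror}) and (\ref{e:charge}) we may assume that \(x'=M>|x|\). If \(M=1\), then \(x=0\) and the claim is clear. From now on we make the following assumptions.
\begin{itemize}
\item \(M\geq2\), and the proposition holds for points of absolute value less than \(M\). We call this hypothesis (IH).
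\item The pair of \(M\) is \(\{e,v\}\) with \(v<e\), and \(e\) is positive. The last condition is no restriction, since exchanging the signs only replaces \(q\) by \(-q\).
\item \(u=e-v\), \(p=e+v\), and \(t=M-e\). Thus \(\{u,v\}\) is a pair, \(u^*=e\), and \(0\leq t<v\).
\end{itemize}
With this notation \(F_q(M)=1+\min\{A,B,C\}\), where
\[
A=F_q(v-t),\qquad B=F_q^+(-t)=F_{q+1}^-(t),\qquad C=F_{q-1}(u+t).
\]

\subsection{Palindromes used by the recurrence}

\begin{lemma}\label{l:three}
Each of \(A,B,C\) differs from \(F_q(M)\) by at most \(1\).
\end{lemma}
\begin{proof}
The reflections \(r_v\), \(r_e\), \(r_u\) give \(v-t\sim_-t\), \(v-t\sim u+t\), and \(u+t\sim_+-t\). By (IH), each of the numbers
\[
|B-F_{q+1}(v-t)|,\qquad|C-F_{q-1}(v-t)|,\qquad|C-F^+_{q-1}(-t)|
\]
is at most \(1\). By (\ref{e:charge}), any two of \(A,B,C\) differ by at most \(2\). The least of them is \(F_q(M)-1\).
\end{proof}

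\subsection{Palindromes crossing the last scale}

We first bound \(F_q\) from below along a periodic stretch.

\begin{lemma}\label{l:periodic}
Let \(w\) be a negative scale with \(t<w\leq v\). If \(0<z<\min\{w^*,M\}\) and \(z\equiv-t\pmod w\), then for all \(q\)
\[
F_q(z)\geq\min\{F_q(w-t),\ F_{q+1}^-(t)\}.
\]
\end{lemma}
\begin{proof}
We use induction on \(z\). If \(z\leq w\), then \(z=w-t\). Otherwise the pair of \(z\) is \(\{u_1,w\}\) for some positive scale \(u_1\). With \(z_1=u_1+w-z\in[1,w]\) we have
\[
F_q(z)=1+\min\{F_q(z_1),\ F_{q+1}^-(w-z_1),\ F_{q-1}(z-w)\}.
\]
Property \ref{T2} gives \(z_1\sim w-t\), and applying \(r_w\) gives \(w-z_1\sim_-t\). So (IH) settles the first two terms. For the third, \(1+F_{q-1}(z-w)\geq F_q(z-w)\) by (\ref{e:charge}), and the induction on \(z\) applies.
\end{proof}

In the next two lemmas we assume that \(1\leq x<e\), \(x\sim M\), and \(x\neq p-M\). We put \(y=e-x\). Applying \(r_e\), we obtain \(y\sim_+-t\).

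\begin{lemma}\label{l:cases}
We have \(y<u\), and at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item \(x\equiv-t\pmod v\).
\item There is a negative scale \(w_0\leq v\) such that \(y<\min\{w_0,d(w_0)\}\) and \(F_q^-(t)\leq1+F_q(w_0-y)\) for all \(q\).
\end{enumerate}
\end{lemma}
\begin{proof}
Since \(y\geq1\) and \(y\sim_+-t\), we have \(y\neq t\).

Suppose that \(y<t\). By (\ref{e:mirror}) and Lemma \ref{l:central}, \(k=t-y\) is a negative scale and \(y<d(k)\). As \(k<v\), Property \ref{S3} gives \(d(k)\leq u\) and \(k^*\leq v\). Put \(w_0=k^*\); then \(y<d(k)\leq\min\{w_0,d(w_0)\}\). Translating \(y\sim d(k)-y\) by \(k\), which \ref{T1} allows, we get \(t\sim w_0-y\). Now (IH) gives (b).

Suppose that \(y>t\). By Lemma \ref{l:central}, \(k=y-t\) is a positive scale and \(y<k^*\). We have \(k\leq u\) because \(y<e\), and \(k=u\) would mean \(x=p-M\). So \(k<u\). Put \(l=d(k)\). Then \(t<l\), and \ref{S3} gives \(y<k^*\leq u\) and \(l\leq v\).

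If \(l=v\), then \(k\equiv e\pmod v\) by \ref{S1} and \ref{S2}. Hence \(x=e-k-t\) satisfies (a).

If \(l<v\), put \(w_0=l^*\leq v\). By \ref{S1} and \ref{S2} we have \(k\equiv d(l)\pmod l\) and
\[
y<k^*\leq d(l)\leq\min\{w_0,d(w_0)\}.
\]
Thus \(w_0-y=l+d(l)-k-t\equiv-t\pmod l\). By Lemma \ref{l:periodic}, \(F_q(w_0-y)\) is at least the smaller of \(F_q(l-t)\) and \(F_{q+1}^-(t)\). Both are at least \(F_q^-(t)-1\): the first by \(l-t\sim_-t\) and (IH), the second by (\ref{e:charge}). This gives (b).
\end{proof}

\begin{lemma}\label{l:cross}
We have \(F_q(M)\leq1+F_q(x)\) for all \(q\).
\end{lemma}
\begin{proof}
We must show that \(\min\{A,B,C\}\leq F_q(x)\). In case (a) of Lemma \ref{l:cases}, this is Lemma \ref{l:periodic} with \(w=v\). So assume (b). From \(y\sim_+-t\), (IH), and (\ref{e:charge}) we get
\begin{equation}\label{e:yt}
F_q^-(t)\leq1+F_{q-1}(y)\qquad\text{for all }q.
\end{equation}
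We claim that every negative scale \(w\) with \(w_0\leq w\leq v\) satisfies
\begin{equation}\label{e:chain}
F_q^-(t)\leq1+F_q(w-y)\qquad\text{for all }q.
\end{equation}
This is known for \(w_0\). Suppose it holds for \(w_1\geq w_0\), let \(w=w_1^*\leq v\), and put \(u_1=d(w_1)\). Since \(y<\min\{w_1,u_1\}\), the pair of \(w-y\) is \(\{u_1,w_1\}\), and
\[
F_q(w-y)=1+\min\{F_q(y),\ F_{q+1}(w_1-y),\ F_{q-1}(u_1-y)\}.
\]
By (\ref{e:charge}), and by (IH) applied to \(u_1-y\sim y\), the right-hand side is at least \(\min\{F_{q-1}(y),F_q(w_1-y)\}\). So (\ref{e:chain}) for \(w\) follows from (\ref{e:yt}) and from (\ref{e:chain}) for \(w_1\).

Finally, \(y<\min\{u,v\}\), so the pair of \(x=e-y\) is \(\{u,v\}\), and
\[
F_q(x)=1+\min\{F_q(y),\ F_{q+1}(v-y),\ F_{q-1}(u-y)\}.
\]
We have \(B\leq1+F_q(y)\) by (\ref{e:yt}), and \(B\leq1+F_{q+1}(v-y)\) by (\ref{e:chain}). Applying \(r_v\) and (\ref{e:mirror}) to \(x\sim M\) gives \(u-y\sim u+t\). Hence \(C\leq1+F_{q-1}(u-y)\) by (IH).
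\end{proof}

\subsection{Arbitrary palindromes}

\begin{proof}[Proof of Proposition \ref{p:lip}]
If \(x\leq0\), Lemma \ref{l:central} shows that \(k=x+M\) is a scale of sign \(\sigma\) with \(k\leq M<k^*\). So \(k\in\{e,v\}\), and \(F_q^\sigma(x)\) is \(B\) or \(C\). If \(x=p-M\), then \(F_q(x)=A\). In these cases Lemma \ref{l:three} applies.

Now let \(1\leq x<M\) and \(x\neq p-M\). Then \(x>v\), either because \(x\geq e\) or because \(y<u\) in Lemma \ref{l:cases}. Let \(k\in\{p,e,v\}\) have sign \(\tau\). The interval \(I_k\) contains \((0,p)\), so \(r_k(x)\sim_\tau r_k(M)\). Since \(x>v\), both of these points have absolute value less than \(M\). By (IH),
\begin{equation}\label{e:commute}
|F_q^\tau(r_k(x))-F_q^\tau(r_k(M))|\leq1.
\end{equation}
If \(x\geq e\), then \(x\) and \(M\) have the same pair, and the claim follows from (\ref{e:rec}) and (\ref{e:commute}).

If \(x<e\), choose \(k\) with \(F_q(M)=1+F_q^\tau(r_k(M))\). By (IH) applied to \(x\sim_\tau r_k(x)\), and by (\ref{e:commute}), we get \(F_q(x)\leq1+F_q(M)\). The opposite inequality is Lemma \ref{l:cross}.
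\end{proof}

Since \(F_0(1)=0\), we obtain one half of Theorem \ref{t:main}.

\begin{corollary}\label{k:lower}
\(P(N)\geq F_0(N)\) for all \(N\geq1\).
\end{corollary}

\section{The upper bound}\label{s:upper}

A \emph{stack} of sign \(\sigma\) is a sequence of pairs \(\{k_1,l_1\},\dots,\{k_j,l_j\}\), \(j\geq0\), in which every \(k_i\) has sign \(\sigma\) and \(k_i+l_i\leq l_{i-1}\). Here \(l_0=\infty\). For \(0<N<l_i\) put
\[
P_i(N)=P(k_1+\dots+k_i+N).
\]
Thus \(P_0=P\) and \(P_i(N)=P_{i-1}(k_i+N)\).

By \ref{T1}, the translation by \(k_1+\dots+k_i\) preserves the word on \((0,l_i)\). By Lemma \ref{l:saarela}, the values of \(P_i\) at adjacent points of \((0,l_i)\) therefore differ by at most \(1\). From \(k_i+N\sim l_i-N\sim N\) we get \(P_i(N)\leq2+P_{i-1}(N)\). Moreover, \(k\sim k-1\sim1\) for every scale \(k\geq2\). Hence, if \(l_i>1\),
\begin{equation}\label{e:base}
P_i(1)\leq2i,\qquad P_i(k)\leq2i+2\quad\text{for every scale }k<l_i.
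\end{equation}

\begin{proposition}\label{p:stack}
For every stack of sign \(\sigma\) and length \(j\), and every \(0<N<l_j\), we have \(P_j(N)\leq j+F_{j\sigma}(N)\).
\end{proposition}
\begin{proof}
We use induction on \(N\), for all stacks at once. For \(N=1\) see (\ref{e:base}). Let \(N\geq2\) have the pair \(\{u,v\}\). Then \(u+v\leq l_j\) by Lemma \ref{l:pairs}. We show that \(P_j(N)\leq j+1+X\) for each of the three terms \(X\) in (\ref{e:rec}), with \(q=j\sigma\). For the first term this follows from \(N\sim u+v-N\) and the induction hypothesis.

For the other two terms, write \(\{u,v\}=\{k,l\}\), where \(k\) has sign \(\tau\), and put \(y=N-k\in[0,l)\). The term to consider is \(X=F_{j\sigma}^\tau(-y)\). If \(j=0\), we may take \(\sigma=\tau\).

Suppose that \(\tau=\sigma\). If \(y=0\), then \(X=j+1\), and (\ref{e:base}) suffices. If \(y\geq1\), append \(\{k,l\}\) to the stack. Then
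\[
P_j(N)=P_{j+1}(y)\leq j+1+F_{(j+1)\sigma}(y)=j+1+X.
\]

Suppose that \(\tau=-\sigma\) and \(j\geq1\). The scales \(k<l_j\) have the same sign, so \ref{S2} and \ref{S3} give \(y<l\leq d(k)\leq k_j\). By Lemma \ref{l:central} we have \(-y\sim_\tau N\), that is, \(y\sim_\sigma-N\). Both points lie in \(I_{k_j}\), because \(N<l_j\leq d(k_j)\). Applying \(r_{k_j}\), we obtain \(k_j-y\sim k_j+N\). Hence
\[
P_j(N)\leq1+P_{j-1}(k_j-y).
\]
If \(y=0\), this is at most \(2j+1=j+1+X\) by (\ref{e:base}). If \(y\geq1\), then \(k_j-y\sim y\), and
\[
P_j(N)\leq2+P_{j-1}(y)\leq j+1+F_{(j-1)\sigma}(y)=j+1+X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Combine Corollary \ref{k:lower} with Proposition \ref{p:stack} for the empty stack.
\end{proof}

\section{Sparse sums of scales}\label{s:sparse}

For a point slightly beyond a large scale, subtracting that scale is optimal.

\begin{lemma}\label{l:sparse}
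Let \(y\geq1\) and \(q\in\mathbb{Z}\). Every sufficiently large scale \(e\), of sign \(\sigma\), satisfies \(F_q(e+y)=1+F_{q+\sigma}(y)\).
\end{lemma}
\begin{proof}
Write \(e=k+l\), where \(\{k,l\}\) is a pair and \(k\) has sign \(\sigma\). Both \(k\) and \(l\) tend to infinity with \(e\). Once they exceed \(y\), we have
\begin{align*}
F_q(e+y)&=1+\min\{F_{q+\sigma}(y),\ F_q(l-y),\ F_{q-\sigma}(k+y)\},\\
F_q(e-y)&=1+\min\{F_q(y),\ F_{q+\sigma}(l-y),\ F_{q-\sigma}(k-y)\}.
\end{align*}
We claim that for each \(b\geq0\), all sufficiently large \(e\) satisfy
\[
F_q(e+y)\geq\min\{b,1+F_{q+\sigma}(y)\},\qquad F_q(e-y)\geq\min\{b,1+F_q(y)\}
\]
for all \(q\). This is trivial for \(b=0\). If it holds for \(b\), apply it to the scales \(k\) and \(l\). By (\ref{e:charge}), in each of the two minima above, the last two terms are at least the smaller of \(b\) and the first term. This proves the claim for \(b+1\). The lemma follows on taking \(b=1+F_{q+\sigma}(y)\).
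\end{proof}

\begin{theorem}\label{t:nonreg}
For every irrational \(\alpha\in(0,1)\), the sequence \(\PPL_{\cc}\) is not regular in the Ostrowski system of \(\alpha\), and its first difference is not automatic.
\end{theorem}
\begin{proof}
The denominators of the convergents of \(\alpha\) are scales with alternating signs. Given \(m\), choose denominators \(K_1<\dots<K_{2m}\), no two of them consecutive, such that the first \(m\) are negative and the last \(m\) are positive. Take each \(K_s\) so large that Lemma \ref{l:sparse} applies to it for all \(|q|\leq2m\) and all \(y\leq1+K_1+\dots+K_{s-1}\).

For \(1\leq i,j\leq m\) put \(a_i=K_{m+1}+\dots+K_{m+i}\) and \(b_j=K_1+\dots+K_j\). By Theorem \ref{t:main} and Lemma \ref{l:sparse},
\[
\PPL_{\cc}(a_i+b_j)=i+j+F_{i-j}(1)=2\max\{i,j\}.
\]
The matrix \((\max\{i,j\})\) has determinant \((-1)^{m-1}m\), so its rank is \(m\). Since \(m\) is arbitrary, Lemma \ref{l:rank} gives the result.
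\end{proof}

\begin{corollary}
Conjecture \ref{c:reg}(a) holds.
\end{corollary}

\section{The Fibonacci word}\label{s:fib}

\subsection{Prefixes}

For \(\alpha=\varphi^{-2}\) the scales are the numbers \(f_j\). If \(j\geq2\) and \(f_{j-1}\leq N<f_j\), the pair of \(N\) is \(\{f_{j-1},f_{j-2}\}\), and \(f_j\) has sign \((-1)^{j+1}\).

\begin{lemma}\label{l:signed}
If \(F_q(N)=s\), then \(N-(-1)^{s+q}\) is a signed sum of at most \(s\) terms.
\end{lemma}
\begin{proof}
For \(N=1\) the number is \(0\). Let \(N\geq2\). If the minimum in (\ref{e:rec}) is attained at the argument \(0\), then \(N\) is a scale and \(s\geq2\), so the claim holds. Otherwise we use induction. The passage \(N\mapsto u+v-N\) costs one term and changes both the sign of \(N\) and the parity of \(s+q\). The passages \(N\mapsto N-u\) and \(N\mapsto N-v\) cost one term and change neither.
\end{proof}

\begin{corollary}\label{k:frid}
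Conjecture \ref{c:frid} holds.
\end{corollary}
\begin{proof}
Put \(H_m=f_{3m+1}/2\). Then \(H_0=1\) and \(H_m+H_{m-1}=f_{3m}\). The number in the conjecture is
\[
n=f_0+f_2+f_5+\dots+f_{6k-1}=H_{2k}=f_{6k}-f_{6k-3}+\dots+f_0.
\]
Put \(s=\PPL_{\fib}(n)=F_0(n+1)\). The chain
\[
H_{2k}+1\sim H_{2k-1}-1\sim H_{2k-2}+1\sim\dots\sim H_0+1\sim1
\]
shows that \(s\leq2k+1\).

By Theorem \ref{t:alpert}, every signed sum equal to \(n\) has at least \(2k+1\) terms. If \(s\) is even, Lemma \ref{l:signed} writes \(n\) with at most \(s\) terms, so \(s\geq2k+1\). If \(s\) is odd, it writes \(n+2\) with at most \(s\) terms, and hence \(n\) with at most \(s+1\). Then \(s\geq2k\), and \(s\geq2k+1\) by parity.
\end{proof}

These prefixes are extremal up to a bounded error.

\begin{theorem}\label{t:third}
\(\max_{m\leq n}\PPL_{\fib}(m)=\frac13\log_\varphi n+O(1)\).
\end{theorem}
\begin{proof}
The lower bound follows from Corollary \ref{k:frid}, as \(H_{2k}\) has order \(\varphi^{6k}\). For the upper bound we show that \(F_q(N)\leq j/3+K\) whenever \(N\leq f_j\) and \(|q|\leq1\). The constant \(K\geq3\) is chosen to cover all \(j\leq8\).

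Let \(j\geq9\). By Proposition \ref{p:lip} and \(f_j\sim f_j-1\sim1\), we have \(F_q(f_j)\leq3\). So we may assume that \(N=f_{j-1}+x\) with \(0<x<f_{j-2}\). A \emph{step} is one of the passages in (\ref{e:rec}), or a passage to an adjacent point with the same charge. A step lowers \(F\) by at most \(1\). It suffices to reach a point of \([1,f_{j-3}]\) in one step or a point of \([1,f_{j-6}]\) in two steps, ending with a charge in \(\{-1,0,1\}\).
\begin{itemize}
\item If \(x\geq f_{j-4}\), use \(N\sim f_{j-2}-x\).
\item If \(x\leq f_{j-6}\), use \(N\sim f_{j-2}-x\sim x\).
\item If \(f_{j-6}<x<f_{j-5}\), subtract \(f_{j-1}\) and then \(f_{j-6}\). These scales have opposite signs, so the charge is unchanged.
\item If \(f_{j-5}\leq x<f_{j-4}\), there are two ways to reach \(f_{j-4}-x\). We can subtract \(f_{j-1}\) and apply \(r_{f_{j-4}}\), or subtract \(f_{j-2}\) and apply \(r_{f_{j-2}}\). They change the charge in opposite directions, so one of them is admissible.\qedhere
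\end{itemize}
\end{proof}

\subsection{Factors}

Bounding the cost of the two ends of a factor separately doubles the constant \(1/3\). We do better by moving the two ends into similar positions.

\begin{theorem}\label{t:half}
\(\PL_{\fib}(n)\leq\frac12\log_\varphi n+O(1)\).
\end{theorem}
\begin{proof}
Take a two-sided word with the same factors as \(\fib\). It splits into blocks \(100\) and \(10\). Coding these blocks by \(0\) and \(1\) gives another such word, since \(0\mapsto100\), \(1\mapsto10\) is conjugate to the square of the Fibonacci morphism.

Draw the word as a tiling \(\mathcal{T}_0\) of the real line, with a \emph{long} tile of length \(\varphi\) for \(0\) and a \emph{short} tile of length \(1\) for \(1\). Obtain \(\mathcal{T}_{j+1}\) by cutting the line at the midpoints of the short tiles of \(\mathcal{T}_j\). A long tile of \(\mathcal{T}_{j+1}\) consists of two long tiles of \(\mathcal{T}_j\) between two short halves. A short tile consists of one long tile between two short halves.

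By induction, \(\mathcal{T}_j\) spells a word with the same factors as \(\fib\), and its tiles have lengths \(\varphi^{2j+1}\) and \(\varphi^{2j}\). Moreover, the pattern that \(\mathcal{T}_0\) induces on a tile of \(\mathcal{T}_j\) is symmetric and depends only on the type of the tile. So if a block of tiles of \(\mathcal{T}_j\) spells a palindrome, the reflection of this block sends each endpoint of \(\mathcal{T}_0\) in it to an adjacent point.

Write \(x\equiv_jy\) if \(x\) and \(y\) lie in closed tiles of \(\mathcal{T}_j\) of the same type, at the same distance from the midpoints. We claim that if \(x\equiv_jy\), then reflecting at most one of the two points in a block \(0\), \(1\), or \(010\) of \(\mathcal{T}_j\) achieves \(x\equiv_{j+1}y\).

Sort the half-tiles of \(\mathcal{T}_j\) into five kinds. A short half lies in a short tile of \(\mathcal{T}_{j+1}\) (kind 1) or in a long one (kind 2). A long half lies in a short tile of \(\mathcal{T}_{j+1}\) (kind 3), or it lies in a long one and touches a short half (kind 4) or the midpoint (kind 5). If \(x\) and \(y\) lie in halves of the same kind, then \(x\equiv_{j+1}y\) already. Both neighbours of a short tile of \(\mathcal{T}_{j+1}\) are long. Hence the reflection of a block \(1\) takes kind 1 to kind 2. The reflections of the two blocks \(010\) containing a half of kind 3 take it to kinds 4 and 5. The reflection of a block \(0\) exchanges kinds 4 and 5. This proves the claim.

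Let \(x,y\) be the ends of a factor of length \(n\), and put \(J=\lceil\frac12\log_\varphi n\rceil\). Each of them is an endpoint of a long tile of \(\mathcal{T}_0\), so \(x\equiv_0y\). After at most \(J\) reflections we have \(x\equiv_Jy\). The reflection at level \(j\) moves a point by \(O(\varphi^{2j})\), so the two points are now separated by \(O(1)\) tiles of \(\mathcal{T}_J\). Two successive tiles of the same type are the ends of one of the palindromes \(00\), \(010\), \(101\), \(1001\). Thus \(O(1)\) further reflections bring \(x\) to \(y\), and Lemma \ref{l:saarela} gives the bound.
\end{proof}

\begin{corollary}
We have \(\frac13\leq\limsup_{n\to\infty}\PL_{\fib}(n)/\log_\varphi n\leq\frac12\). In particular, Conjecture \ref{c:akmp} is false.
\end{corollary}

\section{The period-doubling word}\label{s:pd}

Let \(\nu\) be the \(2\)-adic valuation. The letter of \(\pd\) with index \(m\geq1\) is \(\nu(m)\bmod2\); we place it between the points \(m-1\) and \(m\). Define the \emph{code} of a point by \(G(0)=\emptyset\) and \(G(m)=G(m-1)\mathbin{\triangle}\{\nu(m)\}\). This is the Gray code. It maps \([0,2^j)\) bijectively onto the subsets of \([0,j)\). Changing the binary digit of weight \(2^k\) toggles \(k-1\) and \(k\) in the code. The element \(-1\) is always ignored.

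Li \cite{Li} described the palindromes of \(\pd\) by operations on binary digits. We need the exact conditions under which the operations apply.

\begin{lemma}\label{l:moves}
Two distinct points are adjacent if and only if their codes are related by one of the following moves.
\begin{enumerate}[label=M\arabic*:,ref=M\arabic*]
\item\label{M1} Toggle one element.
\item\label{M2} Toggle \(k\), \(k+1\), and \(i+1\), where \(-1\leq k\leq i-2\), \(k\equiv i\pmod2\), the code contains \(i\), and it contains none of \(k+2,\dots,i-1\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \(Z\geq1\) and \(0\leq s<2^{\nu(Z)}\) we have
\[
G(Z+s)=G(Z)\mathbin{\triangle}G(s),\qquad G(Z-1-s)=G(Z)\mathbin{\triangle}\{\nu(Z)\}\mathbin{\triangle}G(s).
\]
The codes with least element \(i\) are \(G(Y)\) and \(G(Y-1)\) with \(\nu(Y)=i+1\). Hence toggling \(k\) joins exactly the points \(Z+s\) and \(Z-1-s\) with \(\nu(Z)=k\) and \(0\leq s<2^k\). Likewise, \ref{M2} joins exactly the points \(Y+s\) and \(Y-1-s'\) with \(\nu(Y)=i+1\), \(0\leq s,s'<2^{k+2}\), and \(|s-s'|=2^{k+1}\).

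Consider a factor of odd length, with indices \(Z-t,\dots,Z+t\), and let \(k=\nu(Z)\). We have \(\nu(Z\pm s)=\nu(s)\) unless \(2^k\) divides \(s\). So the factor is a palindrome if \(t<2^k\), and these cases give \ref{M1}.

Let \(t\geq2^k\). One of the numbers \(Z\pm2^k\) has valuation \(k+1\). The other, \(Y\), has valuation \(i+1\geq k+2\). The two letters agree exactly when \(i\equiv k\pmod2\). In that case \(Z\pm2\cdot2^k\) both have valuation \(k\), while \(Z\pm3\cdot2^k\) have valuations \(k+1\) and \(k+2\) in some order. So the factor is a palindrome exactly when \(i\equiv k\pmod 2\) and \(t<3\cdot2^k\). These cases give \ref{M2} with \(k\geq0\).

Letters with odd index are \(0\), and those with index \(2\) modulo \(4\) are \(1\). So no factor of length \(4\) is a palindrome. The nonempty palindromes of even length are thus the factors of length \(2\) containing an index \(Y\) with \(\nu(Y)\) even and positive. They give \ref{M2} with \(k=-1\).
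\end{proof}

A \emph{domino} is a set of two consecutive integers. Let \(W(S)\) be the least number of dominoes that cover \(S\). It is the sum of \(\lceil\ell/2\rceil\) over the lengths \(\ell\) of the maximal runs of consecutive elements of \(S\).

\begin{lemma}\label{l:W}
A move changes \(W\) by at most \(1\).
\end{lemma}
\begin{proof}
Moves are reversible, so it suffices to bound the increase. This is clear for \ref{M1}. For \ref{M2}, take an optimal cover, replace a domino covering \(i\) by \(\{i,i+1\}\), and add \(\{k,k+1\}\). This covers the new code, because \(i-1\) either equals \(k+1\) or belongs to neither code.
\end{proof}

\begin{theorem}\label{t:pd}
For all \(n\) we have \(W(G(n))\leq\PPL_{\pd}(n)\leq W(G(n))+2\). In particular, \(\max_{n<2^j}\PPL_{\pd}(n)=j/2+O(1)\).
\end{theorem}
\begin{proof}
By Lemmas \ref{l:saarela} and \ref{l:moves}, \(\PPL_{\pd}(n)\) is the least number of moves that empty \(G(n)\). So Lemma \ref{l:W} gives the lower bound.

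Partition \(G(n)\) into \(W(G(n))\) singletons and dominoes, and remove each singleton by \ref{M1}. Two successive dominoes \(\{k,k+1\}\) and \(\{i,i+1\}\) with \(k\equiv i\pmod2\) can be \emph{cancelled} in two moves, \ref{M2} followed by \ref{M1}. Cancel as long as possible. The parities of the remaining dominoes then alternate. If their number is even and positive, remove the lowest by two moves \ref{M1}. If their number is now odd, remove the middle one in the same way. The rest cancel from the inside out. At most two dominoes have cost an extra move.

The last assertion follows because the maximum of \(W\) on the subsets of \([0,j)\) is \(\lceil j/2\rceil\).
\end{proof}

The bounded error term hides a counter. For \(s\geq1\), call \(\{5s-1,5s\}\) the \(s\)-th \emph{slot}. A code is \emph{tidy} if it lies in the union of the slots and contains \(5s-1\) whenever it contains \(5s\). For a tidy code, \(W\) is the number of slots that it meets. To obtain its \emph{signature}, list \(s\bmod2\) over the full slots in increasing order, and delete two equal neighbouring letters as long as possible. The result does not depend on the order of the deletions.

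\begin{proposition}\label{p:tidy}
If \(G(n)\) is tidy, then \(\PPL_{\pd}(n)=W(G(n))\) if and only if its signature is empty.
\end{proposition}
\begin{proof}
If the signature is empty, the procedure in the previous proof uses no extra move. Conversely, if equality holds, then the code can be emptied by moves each of which lowers \(W\). So it suffices to show that a move lowering \(W\) preserves tidiness and the signature.

A move \ref{M1} lowers \(W\) only by removing the sole element of a slot, which preserves both. Consider a move \ref{M2}, and put \(D=\{k,k+1\}\). Suppose that \(D\) is not a full slot. Then for every slot met by the old code, the new code meets its neighbourhood \([5s-2,5s+1]\). Indeed, the slot of \(i\) keeps \(i\), and toggling \(i+1\) affects no other neighbourhood. If \(D\) removes an element from another slot, then it adds the other element of \(D\). No domino meets two of these neighbourhoods, so \(W\) does not decrease.

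Hence \(D\) is a full slot, and \(i\) is the lower element of the next slot that the code meets. The two slots have the same parity. The move empties the first slot and toggles the upper element of the second, so the new code is tidy. In the list of parities, either two equal neighbours are deleted or nothing changes.
\end{proof}

\begin{corollary}
Conjecture \ref{c:reg}(b) holds. Moreover, the first difference of \(\PPL_{\pd}\) is not \(2\)-automatic.
\end{corollary}
\begin{proof}
Given \(m\), for \(1\leq i,j\leq m\) put
\[
a_i=\sum_{s=1}^i2^{5(m+1+s)},\qquad b_j=\sum_{s=1}^j2^{5(m+1-s)}.
\]
The code of \(a_i+b_j\) consists of \(i+j\) full slots, and its signature has length \(|i-j|\). By Theorem \ref{t:pd} and Proposition \ref{p:tidy}, the number
\[
E_{i,j}=\PPL_{\pd}(a_i+b_j)-(i+j)
\]
lies in \(\{0,1,2\}\) and vanishes exactly when \(i=j\). So the matrix \(E\) has \(m\) distinct rows. A matrix of rank \(r\) with entries in \(\{0,1,2\}\) has at most \(3^r\) distinct rows. Hence the matrix \((\PPL_{\pd}(a_i+b_j))\) has rank at least \(\log_3m-2\). Since \(m\) is arbitrary, Lemma \ref{l:rank} gives the result.
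\end{proof}

\end{document}
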